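\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Free}{\operatorname{Free}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\mb}{\mathbf{1}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
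\newcommand{\cs}{\mathcal{S}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\hur}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Invertible functor exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khovanov and Tian lifted $\exp(f)$ and $\exp(-f)$ to non-invertible complexes of categorified divided powers, and asked for invertible exponentials of an object in a monoidal triangulated category. We solve this problem for all objects of any monoidal triangulated category with a monoidal dg enhancement over a field, and determine the resulting Grothendieck ring. For the generator $f$ of $\mathfrak{sl}_2$ we also give an explicit solution on products of projective lines. Finally, we show that a Taylor complex in a nonzero nilpotent object is never invertible, whatever its differential.
\end{abstract}

\maketitle

\section{Introduction}

The exponential map takes values in a group. A categorification of it should therefore take values in invertible objects.

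Let $f$ be a Chevalley generator of $\mathfrak{sl}_2$. The nilHecke algebras $NH_k$ lift $f$ to an object $\cf$, and the divided powers $f^{(k)}=f^k/k!$ to direct summands $\cf^{(k)}$ of its tensor powers \cite{La}. Khovanov and Tian \cite{KT1} added a short strand to these algebras and obtained complexes
\begin{equation}\label{eq taylor}
\Big(\bigoplus_{k\ge0}\cf^{(k)}[-k],\ d\Big),\qquad \Big(\bigoplus_{k\ge0}\cf^{(k)},\ d\Big)
\end{equation}
lifting $\exp(-f)$ and $\exp(f)$. They found that the construction does not give invertible functors, and posed the following problem \cite[Problem 1.1]{KT1}. Given an object $\cf$ of a monoidal triangulated category $\cc$, construct a monoidal triangulated category $\cc^e$, with $K_0(\cc^e)$ suitably related to $K_0(\cc)$, which has invertible objects of classes $\exp([\cf])$ and $\exp(-[\cf])$.

To make sense of the exponential over an arbitrary ring $R$, we use the ring $R\hur{t}$ of series $\sum_{k\ge0}r_kt^{(k)}$. Here the $t^{(k)}$ are central and $t^{(k)}t^{(l)}=\binom{k+l}{k}t^{(k+l)}$. This ring contains $\exp(tr)=\sum r^kt^{(k)}$ for all $r\in R$. Likewise, $\cc$ is a full monoidal subcategory of a category $\cc\hur{t}$ of formal sums $\bigoplus t^{(k)}X_k$, whose Grothendieck ring is $K_0(\cc)\hur{t}$, see Section \ref{Sec exp}. We call $\cc$ {\em enhanced} if it is the homotopy category of a small pretriangulated monoidal dg category over a field $\K$.

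\begin{thm}\label{thm general}
Let $\cc$ be an enhanced monoidal triangulated category. There is an enhanced monoidal triangulated category $\cc^e$, idempotent complete if $\cc$ is, and a fully faithful exact functor $\iota:\cc\hur{t}\ra\cc^e$ preserving tensor products, with the following properties.
\begin{enumerate}
\item The functor $\iota$ induces a ring isomorphism $K_0(\cc)\hur{t}\cong K_0(\cc^e)$.
\item For every $\cf\in\cc$ there are mutually inverse objects $\exp(\cf)$ and $\exp(-\cf)$ of $\cc^e$, with classes $\exp(t[\cf])$ and $\exp(-t[\cf])$.
\item The object $\Pi=\iota(\mb)$, which has class $1$, cuts out their Taylor series:
$$\Pi\ot\exp(\cf)\ot\Pi\cong\iota\Big(\bigoplus_k t^{(k)}\cf^{k}\Big),\qquad
\Pi\ot\exp(-\cf)\ot\Pi\cong\iota\Big(\bigoplus_k t^{(k)}\cf^{k}[-k]\Big).$$
\end{enumerate}
\end{thm}

No braiding, duality or finiteness is assumed. The functor $\iota$ cannot be made to preserve the unit object in general, see Section \ref{Sec dis}. For the nilHecke category it can, and the variable $t$ is not needed. In characteristic zero, for the nilHecke category and for complexes over Hom-finite additive categories, we also lift the entire group of units. All multiplicative identities between exponentials then hold coherently, see Corollary \ref{cor group}.

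The objects in Theorem \ref{thm general} are adjoined formally, and the difficulty lies in controlling the Grothendieck ring. For $\mathfrak{sl}_2$ there is also a concrete solution, in which the exponentials are complexes of the shape (\ref{eq taylor}). Let $\cn=\prod_{k\ge0}K^b(NH_k\mbox{-proj})$ be the completed nilHecke category, with the induction product.

\begin{thm}\label{thm sl2}
Let $\K$ be infinite. There is a monoidal triangulated category $\ck$ with $K_0(\ck)\cong\Z\hur{f}$, containing mutually inverse objects $\exp(\pm\cf)$ of classes $\exp(\pm f)$ and objects $\cf_\lambda^{(k)}$ of class $f^{(k)}$ for all $\lambda\in\K$, such that:
\begin{enumerate}
\item For $\lambda\ne0$ there is an exact monoidal functor $\cn\ra\ck$ taking $\cf^{(k)}$ to $\cf_\lambda^{(k)}$. It is injective on each $NH_k$ and induces an isomorphism of Grothendieck rings.
\item The object $\exp(-\cf)$ is isomorphic to a complex $\mb\ra\cf_0^{(1)}\ra\cf_0^{(2)}\ra\cdots$, and $\exp(\cf)$ is an iterated extension of the $\cf_0^{(k)}$. There are objects $N_k$ with
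$$(\cf_0^{(1)})^{k}\cong(\cf_0^{(k)})^{\oplus k!}\oplus N_k\oplus N_k[1].$$
\end{enumerate}
\end{thm}

In this family the nilHecke algebras act at the general point, while the differentials exist at the special point. The next theorem, which needs no enhancement, explains this separation. For a thick two-sided tensor ideal $\cj$, let $\cj^2$ be the thick subcategory generated by the products of two objects of $\cj$. It is again an ideal.

\begin{thm}\label{thm no}
Let $T$ be an invertible object of a monoidal triangulated category $\cd$, and let $\cj$ be a thick two-sided tensor ideal.
\begin{enumerate}
\item Let $Q$ be the cone of a morphism $T\ra\mb$ or $\mb\ra T$. If a tensor power of $Q$ vanishes, then $Q=0$. If $Q\in\cj$, then $Q\in\cj^2$.
\item If $T\cong\mb$ in $\cd/\cj$, then $[T]=1$ in $K_0(\cd/\cj^2)$.
\end{enumerate}
\end{thm}

In particular, no choice of differential makes either complex (\ref{eq taylor}) invertible when $\cf$ is nonzero and nilpotent. In \cite[Section 4]{KT1} this was checked for $\exp(-\cf)$, with its short strand differential, on the first cyclotomic quotient.

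We know of no earlier solution of the problem. The closest work concerns categories with prescribed Grothendieck rings, and does not address invertibility of objects. Khovanov and Tian categorified $\Z[\frac12]$ in \cite{KT2}. Our Section \ref{Sec short} is a relative version of their arc diagrams and of their use of the Jacobson algebra. Levy \cite{Le} categorified all reduced commutative rings. We borrow his use of products and dense subcategories; he also considers freely adjoined witnesses of relations in $K_0$. The realization of motives by categories, due to Ramzi, Sosnilo and Winges \cite{RSW}, is a non-monoidal relative of Section \ref{Sec K}. Khovanov, Martinez and Zhou \cite{KMZ} recently studied semisimple categorifications of divided powers.

\section{The category}

All categories are essentially small, except for ambient categories of modules and motives. We write $X^k$ for $X^{\ot k}$. We use two facts from Thomason \cite[Theorem 2.1, Corollary 2.3, Lemma 2.4]{Th}.

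\vspace{.1cm}
\noindent(T1) A dense triangulated subcategory of $\cd$ induces an injection on $K_0$. For any subgroup $R\subset K_0(\cd)$, the objects with class in $R$ form a dense triangulated subcategory with Grothendieck group $R$.

\noindent(T2) One has $[X]=[X']$ if and only if there are triangles $U\ra X\oplus W\ra V$ and $U\ra X'\oplus W\ra V$. Consequently, $K_0$ commutes with arbitrary products of triangulated categories.
\vspace{.1cm}

By Mac Lane's theorem we may take monoidal dg categories to be strict. For a dg category $A$, let $D^c(A)$ be the category of compact objects of its derived category, and put $K_0(A)=K_0(D^c(A))$. Call $A$ {\em closed} if $H^0(A)\ra D^c(A)$ is an equivalence. A monoidal dg category $A$ is a full monoidal subcategory of a closed one $\ov A$ with $H^0(\ov A)=D^c(A)$. For instance, take the one-sided twisted complexes, indexed by countable ordinals, which represent compact modules. Their tensor product, ordered lexicographically, is strictly associative.

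\subsection{The definition of $A$}

Fix a closed monoidal dg category $C$ and a group $G$ with identity $e$. Fix objects $S_g\in C$ such that $S_e=\mb$ and $g\mapsto[S_g]$ is a homomorphism $G\ra K_0(C)^\times$. No isomorphisms between $S_g\ot S_h$ and $S_{gh}$ are required.

\begin{defn}\label{def A}
The dg category $A$ has objects $T_g$ and $(g,X,h)$, for $g,h\in G$ and $X\in C$. Its morphisms are
$$\End(T_g)=\K,\qquad \Hom((g,X,h),(g,X',h))=\Hom_C(X,X'),$$
and all other Hom complexes are zero. The tensor product is given by
\begin{gather*}
T_g\ot T_h=T_{gh},\qquad T_{g'}\ot(g,X,h)\ot T_{h'}=(g'g,X,hh'),\\
(g,X,h)\ot(g',X',h')=(g,\ X\ot S_{hg'}\ot X',\ h').
\end{gather*}
On morphisms the last product is $(\phi,\psi)\mapsto\phi\ot id\ot\psi$.
\end{defn}

The product is strictly associative, with unit $T_e$. It is modeled on that of a Rees matrix semigroup. The functor $\iota(X)=(e,X,e)$ is fully faithful and preserves tensor products. For $\Pi=\iota(\mb)$ we have
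\begin{equation}\label{eq compress}
\Pi\ot T_g\ot\Pi=\iota(S_g),
\end{equation}
in analogy with the unitary dilation of an operator. The ring $K_0(A)$ is too large. By (\ref{eq compress}), however, the single relation $[\Pi]=1$ forces $[T_g]=[\iota S_g]$. We will impose this relation and show that no class of $K_0(C)$ is lost.

\subsection{Short strands}\label{Sec short}

Let $V$ have basis $v_0,v_1,\dots$, and let $V^*$ be the span of the dual vectors $v_i^*$. The Jacobson algebra $E\subset\End(V)$ is generated by the shift $a(v_i)=v_{i+1}$ and the backward shift $b$, with $b(v_0)=0$. Thus
\begin{equation}\label{eq jac}
ba=1,\qquad ab+v_0v_0^*=1,\qquad bv_0=0,\qquad v_0^*a=0.
\end{equation}
The finite matrices $V\ot V^*$ form an ideal of $E$, with quotient $\K[a^{\pm1}]$.

Let $B$ be any monoidal dg category, and $\{y_\alpha\}$ a set of its objects. We define a monoidal dg category $B'$. Its objects are words
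$$X_0\,z_{\alpha_1}X_1\cdots z_{\alpha_n}X_n,\qquad X_i\in B,\quad n\ge0,$$
where the $z_\alpha$ are new symbols, called {\em letters}. A {\em diagram} from a word $w$ at the bottom to a word $w'$ at the top consists of the following data.
\begin{itemize}
\item Non-crossing long strands, each joining a letter of $w$ to an equal letter of $w'$. They are labeled by elements of $E$.
\item A short strand at every remaining letter. It is labeled by an element of $V^*$ at the bottom, and by an element of $V$ at the top.
\item A morphism of $B$ in each of the regions into which the long strands cut the strip. It goes from the product of the objects at the bottom of the region to the product of those at its top. Here a letter $z_\alpha$ with a short strand is read as $y_\alpha$.
\end{itemize}
Diagrams are multilinear in their labels, and strand labels have degree zero. If there are $r$ long strands, the region labels form a morphism of $B^{\ot(r+1)}$. This fixes the grading, the differential and the signs.

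To compose diagrams, stack them and multiply the labels along each strand. A closed strand gives a scalar. If a long strand of one factor does not remain long, merge the two adjacent region labels $\phi,\psi$ of that factor into $\phi\ot id_{y_\alpha}\ot\psi$. Then compose region by region. Composition is associative, because merging is functorial and merges across different strands commute. The tensor product is juxtaposition, with the two adjoining region labels multiplied in $B$.

We impose the {\em cutting relation}: a long strand labeled by $vv^*\in V\ot V^*$ equals the pair of short strands labeled by $v$ and $v^*$, with the adjacent regions merged. Composing this relation with a diagram gives a relation of the same kind if the strand meets a long strand, and zero if it meets a short one. So the relations span a tensor ideal, and $B'$ is defined to be the quotient.

Diagrams between words without letters have no strands. Hence $B$ is a full monoidal subcategory of $B'$. By (\ref{eq jac}), the morphism $(a,v_0):z_\alpha\oplus y_\alpha\ra z_\alpha$ is an isomorphism with inverse $(b,v_0^*)$. Therefore
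\begin{equation}\label{eq kill}
[y_\alpha]=0\in K_0(B').
\end{equation}

Let $B'_n\subset B'$ be the full subcategory of words with at most $n$ letters. Let $\Lambda$ be the disjoint union, over all $\alpha$, of one-object categories $\K[a^{\pm1}]$. A sequence of dg categories is {\em exact} if it induces a Verdier localization sequence of derived categories. We adjoin zero objects to quotients without comment.

\begin{lemma}\label{lem exact}
For $n\ge1$, killing all shorter words and all diagrams with short strands gives an exact sequence
$$B'_{n-1}\ra B'_n\ra B\ot(\Lambda\ot B)^{\ot n}.$$
\end{lemma}
\begin{proof}
Let $w'$ have $n$ letters. Let $M\subset\Hom(-,w')$ be the $B'_n$-submodule spanned by diagrams with a short strand at the top. The quotient $\Hom(-,w')/M$ vanishes on $B'_{n-1}$. By the cutting relation, its value on a word with $n$ letters is the corresponding Hom complex in $B\ot(\Lambda\ot B)^{\ot n}$. It thus suffices to show that $M$ lies in the localizing subcategory generated by $B'_{n-1}$.

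Put $p_r=\sum_{i<r}v_iv_i^*$. Let $q_r$ be the idempotent of $w'$ with all strands long and labeled by $1-p_r$, and identities in all regions. Any element of $M$ is killed by $q_r$ for large $r$. On the other hand, $1-q_r$ is a sum of diagrams with a strand labeled by $p_r$. So it factors through a finite direct sum of words with $n-1$ letters. It follows that $M$ is the increasing union of the modules $(1-q_r)\Hom(-,w')$, and each of these is a summand of a finite sum of modules represented by objects of $B'_{n-1}$.
\end{proof}

\subsection{The Grothendieck ring}\label{Sec K}

By an {\em invariant} we mean a symmetric monoidal functor $H$ from dg categories to a stable presentably symmetric monoidal $\infty$-category $\cv$, which inverts Morita equivalences, preserves filtered colimits, and takes exact sequences to cofiber sequences. It takes disjoint unions to direct sums, and monoidal dg categories to associative algebras. For $M\in\cv$, let $\pi_0M$ be the group of homotopy classes of maps from the unit to $M$. Objects of $B$ have classes in $\pi_0H(B)$, which define a natural map $K_0(B)\ra\pi_0H(B)$.

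We need two examples. The first is the universal localizing invariant $U$, for which the map $K_0(B)\ra\pi_0U(B)$ is an isomorphism, see \cite{CT} and \cite[Section 5]{HSS}. The second is the Hochschild complex $HH$ \cite{Ke}, for which this map is the Chern character $\ch:K_0(B)\ra HH_0(B)$.

\begin{prop}\label{prop extend}
Let $H$ be an invariant, and $\chi:H(B)\ra\mathbf R$ a map of algebras in $\cv$ such that $\chi[y_\alpha]=0\in\pi_0\mathbf R$ for all $\alpha$. Then $\chi$ extends to a map of algebras $H(B')\ra\mathbf R$.
\end{prop}
\begin{proof}
Consider the category with two objects $y,z$ and
$$\End(y)=\K,\quad\End(z)=E,\quad\Hom(y,z)=V,\quad\Hom(z,y)=V^*.$$
Let $Y$ be the disjoint union of its copies indexed by $\alpha$, and $Y_0\subset Y$ the full subcategory on the copies of $y$. There is an evident functor $Y\ra B'_1$ taking $Y_0$ into $B$. The argument of Lemma \ref{lem exact} shows that $Y_0\ra Y\ra\Lambda$ is exact.

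The objects $H(B'_n)$ form an algebra $H(B'_\bullet)$ in $\mathbb N$-filtered objects of $\cv$. Filter $H(Y)$ by $H(Y_0)\ra H(Y)=H(Y)=\cdots$, and give $H(Y_0)$ and $H(B)$ constant filtrations. We obtain a map from a pushout of filtered algebras
\begin{equation}\label{eq pushout}
\mathbf P=H(B)\sqcup_{\Free H(Y_0)}\Free H(Y)\longrightarrow H(B'_\bullet).
\end{equation}
We claim that it is an equivalence.

The associated graded functor is monoidal and preserves colimits \cite[Section 3]{Lu2}, so it preserves free algebras and pushouts of algebras. It detects equivalences of $\mathbb N$-filtered objects. We have $\gr H(Y)=H(Y_0)\oplus H(\Lambda)$, with $H(\Lambda)$ in weight one. Hence $\gr\mathbf P$ is the coproduct of $H(B)$ and $\Free H(\Lambda)$, and multiplication identifies its weight $n$ part with
$$H(B)\ot(H(\Lambda)\ot H(B))^{\ot n}.$$
By Lemma \ref{lem exact}, the weight $n$ part of $\gr H(B'_\bullet)$ is $H(B\ot(\Lambda\ot B)^{\ot n})$. The quotient functors in that lemma are compatible with juxtaposition. So in weight $n$ the map (\ref{eq pushout}) is the K\"unneth equivalence of $H$. This proves the claim.

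Taking the colimit of a filtration is also monoidal and preserves colimits. Thus $H(B')$ is the pushout in (\ref{eq pushout}), taken without filtrations. The object $H(Y_0)$ is a direct sum of copies of the unit, and its map to $\mathbf R$ is null by assumption. Therefore $\chi$ and the zero map $H(Y)\ra\mathbf R$ define the required extension.
\end{proof}

We return to the category $A$ of Definition \ref{def A}.

\begin{prop}\label{prop retract}
If $G$ is a free group, there is a map of algebras $\chi:U(A)\ra U(C)$ such that $\chi[\iota X]=[X]$ for all $X\in C$.
\end{prop}
\begin{proof}
Let $I\subset A$ be the full subcategory of all triples, and $N\subset I$ that of the triples $(g,X,e)$. The category $A$ acts on $N$ from the left. There is a commuting right action of $C$, given by $(g,X,e)\cdot X'=(g,X\ot X',e)$. As a left $A$-module, $I$ is the disjoint union of the categories $N\ot T_h$.

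Write $\mathbf A,\mathbf C,\mathbf I,\mathbf N$ for the images of $A,C,I,N$ under $U$. Let $\mathbf Q$ be the cofiber of the map $\mathbf I\ra\mathbf A$ of left $\mathbf A$-modules. As an object of $\cv$, it is the direct sum of copies of the unit given by the objects $T_g$. The right $\mathbf C$-module $\mathbf N$ is free on the classes $m_g=[(g,\mb,e)]$.

For each free generator $\tau$ of $G$, the element
$$n_\tau=m_\tau-m_e[S_\tau]\in K_0(N)$$
defines a map of left modules $\mathbf A\ra\mathbf N$. We claim that its restriction to $\mathbf I$ is null. The functor $-\ot\Pi\ot T_h:A\ra N\ot T_h$ of left $A$-modules has the section $-\ot T_{h^{-1}}$. So a module map out of $U(N\ot T_h)$ is null as soon as it kills $[\Pi\ot T_h]$. The claim now follows from
$$[\Pi\ot T_h]\,n_\tau=m_e\big([S_{h\tau}]-[S_h][S_\tau]\big)=0.$$

Choosing null-homotopies gives maps $\mathbf Q\ra\mathbf N$ of left $\mathbf A$-modules. Extend them to a map of $(\mathbf A,\mathbf C)$-bimodules, and form the cofiber sequence
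$$\bigoplus_\tau\mathbf Q\ot\mathbf C\longrightarrow\mathbf N\longrightarrow\mathbf M.$$
The first term is a free right $\mathbf C$-module on the pairs $(g,\tau)$. The generator $(g,\tau)$ maps to $m_{g\tau}-m_g[S_\tau]$.

These elements, together with $m_e$, form a basis of the right $K_0(C)$-module $K_0(N)$. Indeed, the pairs $(g,\tau)$ are the edges of the Cayley tree of $G$. Each vertex other than $e$ is the outer end of exactly one edge, and occurs in the corresponding element with an invertible coefficient. The assertion follows by induction on the distance from $e$.

Thus the image $m$ of $m_e$ gives an equivalence $\mathbf C\ra\mathbf M$ of right $\mathbf C$-modules. The left action on $\mathbf M$ is classified by a map of algebras
$$\chi:\mathbf A\ra\End_{\mathbf C}(\mathbf M)\simeq\mathbf C,$$
see \cite[Section 4.7.1]{Lu1}. On $\pi_0$ it is determined by $x\,m=m\,\chi(x)$. Since $[\iota X]m_e=m_e[X]$, we have $\chi[\iota X]=[X]$.
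\end{proof}

Say that $C$ is {\em separated by traces} if there is a family of monoidal dg functors $C\ra C_j$ such that $HH_i(C_j)=0$ for $i<0$ and the map $K_0(C)\ra\prod_jHH_0(C_j)$ is injective.

\begin{thm}\label{thm dilation}
Suppose that {\rm(a)} $G$ is free, or {\rm(b)} $C$ is separated by traces. Then there is an enhanced monoidal triangulated category $\cc^e$, a fully faithful exact functor $\iota:H^0(C)\ra\cc^e$ preserving tensor products, and a monoidal functor $g\mapsto T_g$ from $G$ to $\cc^e$, such that $\iota$ induces an isomorphism of Grothendieck rings and
$$\Pi\ot T_g\ot\Pi\cong\iota(S_g),\qquad [T_g]=[\iota S_g].$$
In case {\rm(a)} the category $\cc^e$ is idempotent complete.
\end{thm}
\begin{proof}
(a) Start with $B_0=\ov A$ and the map $\chi_0:U(B_0)\ra U(C)$ of Proposition \ref{prop retract}. Given $B_i$ and $\chi_i$, apply Section \ref{Sec short} to the set of all $y\in B_i$ with $\chi_i[y]=0$, and let $B_{i+1}$ be the closure of the resulting category. By Proposition \ref{prop extend}, $\chi_i$ extends to $\chi_{i+1}:U(B_{i+1})\ra U(C)$.

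The inclusions $B_i\subset B_{i+1}$ are full and monoidal. Their union is closed, and we let $\cc^e$ be its homotopy category. The maps $\chi_i$ give a ring homomorphism
$$\chi:K_0(\cc^e)=\varinjlim K_0(B_i)\ra K_0(C)$$
which is left inverse to $\iota$. Any element of its kernel is the class of an object of some $B_i$, and vanishes in $K_0(B_{i+1})$ by (\ref{eq kill}). So $\chi$ and $\iota$ are inverse isomorphisms. In particular $[\Pi]=1$, and the remaining assertions follow from (\ref{eq compress}).

(b) Apply Section \ref{Sec short} to $B=\ov A$ and the single object $y=T_e\oplus\Pi[1]$. In $K_0(B')$ we have $[\Pi]=1$, and hence $[T_g]=[\iota S_g]$. We show that $\iota:K_0(C)\ra K_0(B')$ is injective.

Let $A_j$ be the category of Definition \ref{def A} built from $C_j$ and the images of the $S_g$. It is a disjoint union of copies of $\K$ and $C_j$, so it has no negative Hochschild homology. Truncation therefore gives a map of algebras $HH(A_j)\ra HH_0(A_j)$. The formulas
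$$T_g\mapsto\ch(S_g),\qquad (g,x,h)\mapsto\ch(S_g)\,x\,\ch(S_h)\quad\mbox{for }x\in HH_0(C_j)$$
define an algebra homomorphism $HH_0(A_j)\ra HH_0(C_j)$, since $\ch(S_{hg'})=\ch(S_h)\ch(S_{g'})$. The composite $HH(B)\simeq HH(A)\ra HH(A_j)\ra HH_0(C_j)$ kills $[y]$. By Proposition \ref{prop extend} it extends to $HH(B')$. Hence each map $K_0(C)\ra HH_0(C_j)$ factors through $K_0(B')$, which proves injectivity.

Let $\cc^e\subset D^c(B')$ consist of the objects with class in the subring $\iota K_0(C)$. It contains all $T_g$, and its Grothendieck ring is $K_0(C)$ by (T1).
\end{proof}

\subsection{The objects $\exp(\cf)$ and $\exp(-\cf)$}\label{Sec exp}

Define $\cc\hur{t}$ to be the product $\prod_{k\ge0}\cc$, whose objects we write as $X=\bigoplus t^{(k)}X_k$. Equip it with the shuffle product
$$(X\ot Y)_k=\bigoplus_{I\subset\{1,\dots,k\}}X_{|I|}\ot Y_{k-|I|}.$$
Both triple products are indexed by ordered decompositions of $\{1,\dots,k\}$ into three subsets, which gives the associator. The same formula defines an enhancement. By (T2), $K_0(\cc\hur{t})=K_0(\cc)\hur{t}$.

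\begin{proof}[Proof of Theorem \ref{thm general}]
Suppose first that $\cc$ is idempotent complete. Then the enhancement $C$ of $\cc\hur{t}$ is closed. Let $G$ be the free group on generators $\tau_\cf$, one for each object $\cf$ of $\cc$. Map it to $K_0(C)^\times$ by $\tau_\cf\mapsto\exp(t[\cf])$. Put
$$S_e=\mb,\qquad S_{\tau_\cf}=\bigoplus_kt^{(k)}\cf^k,\qquad S_{\tau_\cf^{-1}}=\bigoplus_kt^{(k)}\cf^k[-k],$$
and choose the other $S_g$ arbitrarily in their classes. Apply Theorem \ref{thm dilation}(a), and set $\exp(\pm\cf)=T_{\tau_\cf^{\pm1}}$.

In general, apply this construction to the idempotent completion of $\cc$. Then use (T1) to pass to the objects whose classes lie in the subring $K_0(\cc)\hur{t}$.
\end{proof}

Recall that $NH_k$ is a matrix algebra of size $k!$ over the ring of symmetric polynomials \cite[Section 3]{La}. By (T2), $K_0(\cn)=\Z\hur{f}$. This ring already contains $\exp(\pm f)$, so Theorem \ref{thm dilation}(a) applies to $\cn$ itself, with $G=\Z$ and the two sums in (\ref{eq taylor}), taken with $d=0$, as $S_{-1}$ and $S_{1}$.

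\begin{rmk}\label{rmk unit}
For $\cn$ the embedding can be made to preserve the unit. Write $\cn=D^b(\K)\times\cn_+$, where $\cn_+$ is the product over $k\ge1$, and send $(W,X)$ to $(W\ot T_e)\oplus\iota(X)$. This functor is monoidal. It is fully faithful, because $\End(T_e)=\K$ and $T_e$ is orthogonal to the image of $\iota$ on both sides. It agrees with $\iota$ on $K_0$, because $[\Pi]=1$.
\end{rmk}

\begin{cor}\label{cor group}
Let $\K$ have characteristic zero. Let $\cd$ be $\cn$, $K^b(\mathcal A)$ or $K^b(\mathcal A)\hur{t}$, where $\mathcal A$ is an idempotent complete $\K$-linear additive monoidal category with finite-dimensional Hom spaces. Then there is a fully faithful exact functor $\cd\ra\cd^e$, preserving tensor products and inducing an isomorphism on $K_0$, and a monoidal functor $g\mapsto T_g$ from the whole group $K_0(\cd)^\times$ to $\cd^e$ with $[T_g]=g$.
\end{cor}
\begin{proof}
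We check condition (b) of Theorem \ref{thm dilation}. A category concentrated in degree zero has no negative Hochschild homology. The group $K_0(\mathcal A)$ is free on the indecomposable objects $X$. Passing to the quotient by the radical maps $HH_0(\mathcal A)$ to $\bigoplus_XD_X/[D_X,D_X]$, where $D_X$ is the residue division algebra of $\End(X)$. The class of $X$ goes to $1\in D_X$, which is not a sum of commutators since its regular trace is nonzero. So $\ch$ is injective for $K^b(\mathcal A)$.

For $K^b(\mathcal A)\hur{t}$ and $\cn$, use the monoidal quotients given by the factors with $k\le j$. In the case of $\cn$, the space $HH_0(NH_k)$ is the ring of symmetric polynomials, and $\ch(\cf^{(k)})=1$.
\end{proof}

For $\cd=K^b(\mathcal A)\hur{t}$, put $\exp(\cf)=T_{\exp(t[\cf])}$. Then, for example, a triangle $\cf'\ra\cf\ra\cf''$ gives $\exp(\cf)\cong\exp(\cf')\ot\exp(\cf'')$ whenever $[\cf']$ and $[\cf'']$ commute. If $\mathcal A$ is the category of finite-dimensional bimodules over $\K^r$, the corollary lifts $GL_r(\Z)$, and with it every integral Chevalley group acting on $\Z^r$.

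\section{The complexes lifting exponentials}

In this section we prove Theorem \ref{thm sl2}. From the previous section we only use (T1), (T2) and the equality $K_0(\cn)=\Z\hur{f}$. The starting point is the classical identity $\exp(\sum h_i)=\prod(1+h_i)$ for commuting elements with $h_i^2=0$.

\subsection{The category $\ck$}

Let $X_n=(\PP^1)^n$, with coordinates $z_1,\dots,z_n$. Then $K_0(X_n)=\Z[h_1,\dots,h_n]/(h_1^2,\dots,h_n^2)$, where $h_i$ is the class of the structure sheaf of the divisor $z_i=0$. Let $\ck_n$ be the bounded derived category of coherent sheaves on $X_n\times X_n$, with the convolution product. Its objects are kernels of endofunctors of $D^b(X_n)$. Pushforward $\Delta_*$ along the diagonal is monoidal. It is injective on $K_0$, since pushforward along a projection is a left inverse. We regard $K_0(X_n)$ as a subring of $K_0(\ck_n)$.

The elementary symmetric polynomials $e_k$ in the $h_i$ satisfy $e_ke_l=\binom{k+l}{k}e_{k+l}$. They are linearly independent for $0\le k\le n$, and vanish for $k>n$. So there is an injective ring homomorphism
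$$\Z\hur{f}\ra\prod_{n\ge0}K_0(\ck_n),\qquad\sum_kc_kf^{(k)}\mapsto\Big(\sum_{k\le n}c_ke_k\Big)_n.$$

\begin{defn}
Let $\ck\subset\prod_{n\ge0}\ck_n$ be the full subcategory of objects whose classes lie in the image of this homomorphism.
\end{defn}

By (T1) and (T2), $\ck$ is a monoidal triangulated category with $K_0(\ck)=\Z\hur{f}$.

For $\lambda\in\K$, let $\epsilon_\lambda\in\ck_1$ be the skyscraper sheaf at $(0,\lambda)$. The corresponding functor takes the derived fiber of a complex at $0$ and places it at $\lambda$. Its class is $h_1$ for all $\lambda$. Its convolution square is $R\Gamma(\co_\lambda\ot^L\co_0)\ot\epsilon_\lambda$, so that
\begin{equation}\label{eq square}
\epsilon_\lambda^2=0\quad\mbox{for }\lambda\ne0,\qquad\epsilon_0^2\cong\epsilon_0\oplus\epsilon_0[1].
\end{equation}
For $I\subset\{1,\dots,n\}$, let $\epsilon_{\lambda,I}\in\ck_n$ be the external product with $\epsilon_\lambda$ in the positions from $I$ and the unit in all other positions. Define
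$$\cf_\lambda^{(k)}=\Big(\bigoplus_{|I|=k}\epsilon_{\lambda,I}\Big)_n,\qquad\exp(\pm\cf)=\big(\Delta_*\co(\pm1,\dots,\pm1)\big)_n.$$
Their classes in $K_0(\ck_n)$ are $e_k$ and $\prod_i(1\pm h_i)=\sum_k(\pm1)^ke_k$. Thus these objects lie in $\ck$ and have classes $f^{(k)}$ and $\exp(\pm f)$. The objects $\exp(\cf)$ and $\exp(-\cf)$ are mutually inverse, since $\Delta_*$ is monoidal.

\subsection{The nilHecke action}

\begin{prop}
For $\lambda\ne0$, assertion {\rm(1)} of Theorem \ref{thm sl2} holds.
\end{prop}
\begin{proof}
Let $\cs_n$ be the semisimple category of finite-dimensional vector spaces graded by the subsets of $\{1,\dots,n\}$, with
$$(W\ot W')_I=\bigoplus_{I=J\sqcup J'}W_J\ot W'_{J'}.$$
The functor $W\mapsto\bigoplus_IW_I\ot\epsilon_{\lambda,I}$ from $\cs_n$ to $\ck_n$ is faithful and monoidal. For $n=1$ this follows from $\epsilon_\lambda^2=0$, and the general case is an external power of that one. By semisimplicity it extends to an exact monoidal functor $K^b(\cs_n)\ra\ck_n$.

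Let $W\in\cs_n$ be $\K$ in each one-element degree and zero in all other degrees. Then $W^k$ is the space of functions on injections $\mathbf i:\{1,\dots,k\}\ra\{1,\dots,n\}$, graded by the image. Choose distinct scalars $a_1,a_2,\dots\in\K$, and identify $\mathbf i$ with the point $(a_{\mathbf i(1)},\dots,a_{\mathbf i(k)})$ of $\K^k$. Let $x_j$ act by the $j$-th coordinate, and put
$$\partial_j=(x_j-x_{j+1})^{-1}(1-s_j),$$
where $s_j$ exchanges the coordinates $j$ and $j+1$. These operators act only on the indicated tensor factors. They satisfy the nilHecke relations, since restriction of functions makes $W^k$ a quotient of the polynomial representation. This is the standard action of a cyclotomic quotient with distinct parameters.

We obtain a monoidal functor from the nilHecke category to $\cs_n$. It extends to direct summands and bounded complexes. Since $W^k=0$ for $k>n$, it extends further to $\cn\ra K^b(\cs_n)$. The object $W^k$ has dimension $k!$ in each degree $I$ with $|I|=k$. Hence the resulting functor $\cn\ra\prod_n\ck_n$ takes $\cf^{(k)}$ to $\cf_\lambda^{(k)}$. It takes an object of class $\sum c_kf^{(k)}$ to one of class $(\sum_{k\le n} c_ke_k)_n$. So it lands in $\ck$ and induces the identity of $\Z\hur{f}$.

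Suppose that an element of $NH_k$ acts by zero for all $n$. Then it takes every polynomial to one which vanishes at all the points above. These points are Zariski dense, and the polynomial representation is faithful. So the element is zero.
\end{proof}

\subsection{The complexes lifting $\exp(-f)$ and $\exp(f)$}

Now let $\lambda=0$. Then $\epsilon_{0,I}=\Delta_*\co_{D_I}$, where $D_I\subset X_n$ is given by $z_i=0$ for $i\in I$. On $\PP^1$ there are exact sequences
\begin{equation}\label{eq two}
0\ra\co(-1)\ra\co\xrightarrow{\ v\ }\co_0\ra0,\qquad0\ra\co\ra\co(1)\ra\co_0\ra0.
\end{equation}
The morphism $v$ and the extension class $\widetilde v:\co_0\ra\co[1]$ of the second sequence play the roles of the two short strands in \cite{KT1}.

\begin{prop}
Assertion {\rm(2)} of Theorem \ref{thm sl2} holds.
\end{prop}
\begin{proof}
External products of sheaves over a field are exact. The $n$-th external power of the complex $\co\ra\co_0$ therefore gives an exact sequence
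$$0\ra\co(-1,\dots,-1)\ra\co\ra\bigoplus_{|I|=1}\co_{D_I}\ra\bigoplus_{|I|=2}\co_{D_I}\ra\cdots$$
on $X_n$. For $I=\{i_1<\dots<i_k\}$, the differential into $\co_{D_I}$ is $\sum_j(-1)^{j-1}v_{i_j}$, where $v_i$ is the short strand in the $i$-th factor. Applying $\Delta_*$ for all $n$ gives
$$\exp(-\cf)\cong\Big(\bigoplus_{k\ge0}\cf_0^{(k)}[-k],\ d\Big).$$
This complex is finite in each factor $\ck_n$.

Similarly, the $n$-th external power of the filtration $\co\subset\co(1)$ is an increasing filtration of $\co(1,\dots,1)$. By (\ref{eq two}), its $k$-th subquotient is $\bigoplus_{|I|=k}\co_{D_I}$. Thus $\exp(\cf)$ has a filtration, finite in each factor, with subquotients $\cf_0^{(k)}$.

Finally, the component of $(\cf_0^{(1)})^k$ in $\ck_n$ is the sum of the products $\epsilon_{0,\{i_1\}}\ot\cdots\ot\epsilon_{0,\{i_k\}}$ over all sequences $(i_1,\dots,i_k)$. Sequences without repetitions contribute $k!$ copies of $\cf_0^{(k)}$. By (\ref{eq square}), a sequence whose set of entries $I$ has $l<k$ elements contributes $\epsilon_{0,I}\ot(\K\oplus\K[1])^{k-l}$. The number of such sequences depends only on $k$ and $l$. So their total contribution is $N_k\oplus N_k[1]$, where $N_k$ is a finite sum of shifts of the objects $\cf_0^{(l)}$ with $l<k$.
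\end{proof}

This completes the proof of Theorem \ref{thm sl2}.

\section{Discussions}\label{Sec dis}

\noindent{\bf The obstruction to invertibility.}

\begin{proof}[Proof of Theorem \ref{thm no}]
Consider morphisms $a:Y\ra\mb$ and $b:Y\ra T$, with cones $Q_a$ and $Q_b$. Let $Z$ satisfy $Q_a\ot Z=Q_b\ot Z=0$. Then
$$\theta=(a\ot Z)\circ(b\ot Z)^{-1}:T\ot Z\ra Z$$
is an isomorphism. Since $T$ is invertible, the map
$$\Phi:\Hom(X,Z)\ra\Hom(T\ot X,Z),\qquad\Phi(w)=\theta\circ(T\ot w),$$
is a bijection for every $X$. The interchange law gives
\begin{equation}\label{eq interchange}
\Phi(w)\circ(b\ot X)=(a\ot Z)\circ(Y\ot w)=w\circ(a\ot X).
\end{equation}
The same holds for all shifts of $Z$.

(1) Take one of $a,b$ to be the given morphism and the other to be the identity. Suppose $Q\ot Z=0$. By (\ref{eq interchange}), the given morphism, tensored with $X$, induces bijections on $\Hom(-,Z[i])$ for all $i$. Hence $\Hom(Q\ot X,Z)=0$. If $Q^{m+1}=0$ with $m\ge1$, the choice $X=Q^{m-1}$, $Z=Q^m$ gives $Q^m=0$. By induction $Q=0$. If $Q\in\cj$, apply this argument in the monoidal triangulated category $\cd/\cj^2$.

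(2) Represent the isomorphism in $\cd/\cj$ by morphisms $a,b$ as above, with $Q_a,Q_b\in\cj$. We work in $\cd/\cj^2$, where the product of any two objects of $\cj$ vanishes. Let $\pi:\mb\ra Q_a$ be the canonical map. We have
$$(Q_a\ot a)\circ(\pi\ot Y)=\pi\circ a=0,$$
and $Q_a\ot a$ is invertible. So $\pi\ot Y=0$, and $a\ot Y$ has a section $\delta:Y\ra Y\ot Y$.

Put $c=(b\ot Y)\circ\delta:Y\ra T\ot Y$. The cones of $\delta$ and $b\ot Y$ lie in $\cj$, and hence so does the cone of $c$. By (\ref{eq interchange}), $\Phi(w)\circ c=w$ for all $w:Y\ra Z$ with $Z\in\cj$. So $c$ induces bijections on $\Hom(-,Z)$ for all $Z\in\cj$, and its cone is zero. Thus $[T][Y]=[Y]$. The class $[Y]=1-[Q_a]$ is invertible because $[Q_a]^2=0$. Therefore $[T]=1$.
\end{proof}

Let $T$ be either complex in (\ref{eq taylor}), with any differential which raises $k$ in the first case and lowers $k$ in the second. Assume only that $\cf^{(1)}=\cf$ and that $\cf^{(k)}$ is a summand of $\cf^k$. The constant term gives a morphism $T\ra\mb$ or $\mb\ra T$. Its cone $Q$ is built from $\cf$ and the terms with $k\ge2$.

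If $\cf^m\ne0$ and $\cf^{m+1}=0$ for some $m\ge1$, then $Q^m\cong\cf^m$ and $Q^{m+1}=0$. So $T$ is not invertible. This covers every cyclotomic quotient in which $\cf\ne0$, and the objects $\cf_\lambda^{(k)}$ for $\lambda\ne0$. In particular, the cancelling summands $N_k\oplus N_k[1]$ in Theorem \ref{thm sl2} cannot be removed in any model where the complexes are finite in each factor.

More generally, suppose that $\cf\in\cj\setminus\cj^2$ and that the part of $T$ with $k\ge2$ lies in $\cj^2$. This is what one expects if the series converges $\cf$-adically. Then $Q\in\cj\setminus\cj^2$, and again $T$ is not invertible.

\vspace{.2cm}
\noindent{\bf The unit object.}

The functor $\iota$ in Theorem \ref{thm general} cannot always preserve the unit. Let $\cc$ be the bounded derived category of finite-dimensional bimodules over $\K\times\K$. The classes of its simple objects $E_{ij}$ are the matrix units $e_{ij}$, and $\mb=E_{11}\oplus E_{22}$. Suppose that an exact monoidal functor $\cc\hur{t}\ra\cd$ preserves the unit and is injective on $K_0$, and that $T\in\cd$ is an invertible object of class $\exp(te_{12})=1+te_{12}$.

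Both $E_{11}$ and $T\ot E_{11}\ot T^{-1}$ are then summands of the unit of $\cd$. Any two summands of the unit commute, because their tensor product is the image of the product of the corresponding idempotents in the commutative ring $\End(\mb)$. But the classes $e_{11}$ and $e_{11}-te_{12}$ of these two objects do not commute. This is a contradiction.

\vspace{.2cm}
\noindent{\bf Remaining questions.}

Our proof of Theorem \ref{thm general} uses the enhancement, and we do not treat monoidal triangulated categories without one. Theorem \ref{thm no} also leaves open whether the complexes (\ref{eq taylor}) can be invertible, with a nilHecke action on their terms and with the expected Grothendieck ring, for a notion of convergence other than the adic one.

\end{document}
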